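\documentclass[]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\calM}{\mathcal M}
\newcommand{\calMpK}{\mathcal M^{(p)}_K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
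\newcommand{\calL}{\mathcal L}
\newcommand{\calB}{\mathcal B}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\bfM}{\mathbf M}
\newcommand{\grm}{\mathfrak m}
\newcommand{\grA}{\mathfrak A}
\newcommand{\sfF}{\mathsf F}
\newcommand{\perf}{{\rm perf}}
\newcommand{\OGr}{{\rm OGr}}
\newcommand{\defect}{{\rm def}}

\begin{document}

\title[Flatness and dimension of type D moduli schemes]
{On flatness and dimension of moduli schemes of abelian varieties with
definite quaternion multiplications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study moduli spaces of type D of arbitrary rank, attached to a
totally definite quaternion algebra $B$ over a totally real field $F$.
When polarizations of all degrees are allowed, we show that the moduli
space with the determinant condition is flat at $p$ if and only if
$B\otimes\Qp$ is a product of copies of $\Mat_2(\Qp)$. We compute the
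dimension of its special fiber, apart from one case in which we give
bounds. For polarizations of degree prime to $p\neq2$, we prove flatness
in every rank when the ramification indices of $B$ over $p$ are at most
two. These results extend theorems of C.-F.~Yu in rank one and correct
one of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By the work of Mumford \cite[Theorem 2.3.3]{oort:oslo} and of Norman and
Oort \cite{norman-oort}, the moduli stack of polarized abelian varieties
is a flat local complete intersection over $\Z$, whatever the degree of
the polarization. Yu \cite{yu} took up the corresponding questions for
PEL moduli spaces of type D, and obtained results on flatness and
dimension in the case of minimal rank, where the generic fiber is
zero-dimensional. In this paper we treat arbitrary rank.

Let $p$ be a prime, $k=\overline{\mathbb F}_p$ and $W=W(k)$. Fix a totally
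real field $F$ of degree $d$, a totally definite quaternion $F$-algebra
$B$ with canonical involution $*$, and a $*$-stable $O_F$-order $O_B$
which is maximal at $p$. For $m\ge1$ let $\calM$ be the moduli stack over
$\Z_{(p)}$ of triples $(A,\lambda,\iota)$, where $(A,\lambda)$ is a
polarized abelian scheme of dimension $2dm$ and $\iota$ is an action of
$O_B$ on which the Rosati involution induces $*$. Its generic fiber is
smooth of dimension $dm(m-1)/2$. Let $\calM_K\subset\calM$ be the closed
substack defined by the determinant condition \eqref{eq:K}, and let
$\calMpK\subset\calM_K$ be the locus where $\deg\lambda$ is prime to $p$.

For $m=1$ and $p\ne2$, \cite[Theorem 1.1]{yu} states that $\calM_K$ is
flat if $p$ is unramified in $B$, and that $\calMpK$ is always flat. For
$m=1$ and $F=\Q$, \cite[Theorem 1.3]{yu} gives the dimensions of the
special fibers. We consider two problems for all $m$ and $F$.
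\begin{itemize}
\item[{\bf (a)}] Decide when $\calM_K$ is flat, and find the dimension of
its special fiber.
\item[{\bf (b)}] Prove that $\calMpK$ is flat.
\end{itemize}

\subsection{Part (a)}
Our main result settles the flatness question, with no assumption on
$m$, $F$, $B$ or $p$.

\begin{thm}\label{thm:flat}
The following conditions are equivalent.
\begin{enumerate}
\item $B\otimes_\Q\Qp\simeq\Mat_2(\Qp)^d$.
\item $\calM_K$ is flat over $\Z_{(p)}$.
\item Every object of $\calM_K(k)$ lifts to characteristic zero.
\end{enumerate}
If they hold, then $\calM=\calM_K$, and this stack is a local complete
intersection of relative dimension $dm(m-1)/2$ over $\Z_{(p)}$.
\end{thm}

Both directions come from a dimension formula. For a place $v|p$ of $F$,
let $d_v$, $e_v$ and $f_v$ be the degree, the ramification index and the
inertia degree of $F_v/\Qp$. Put
\[
n_v=\begin{cases}
d_v & \text{if $B_v$ is the matrix algebra,}\\
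d_v+f_v & \text{if $B_v$ is the division algebra and $f_v$ is odd,}\\
d_v+f_v-1 & \text{if $B_v$ is the division algebra and $f_v$ is even.}
\end{cases}
\]
Let $\epsilon_v\in\{0,1\}$ be the parity of $n_v$, and put
\[ \delta_v=\frac{n_vm^2-\epsilon_vm}{2}. \]
Let $\tau$ be the number of places $v|p$ of the third kind.

\begin{thm}\label{thm:dim}
The geometric special fibers satisfy
\[
\sum_{v|p}\delta_v\le\dim\calM_{K,k}\le\dim\calM_k\le
\sum_{v|p}\delta_v+\tau\left\lfloor\frac{m^2}{2}\right\rfloor .
\]
In particular, both dimensions equal $\sum_v\delta_v$ if $\tau=0$ or if
$m=1$.
\end{thm}

For $F=\Q$ the dimension is therefore $m(m-1)/2$ if $p$ is unramified in
$B$, and $m^2$ if it is ramified. For $m=1$ and any $F$ it is
$\sum_v\lfloor n_v/2\rfloor$. For $\calM$ and $\calM_K$, this answers the
third question at the end of \cite{yu}.

We explain the proofs. A polarization can be pulled back along any
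isogeny. So if its degree is unrestricted, an isogeny class in $\calM_k$
is as large as a Rapoport-Zink space \emph{without} polarization.
Following the idea of Oort's almost product structure
\cite{oort:foliations}, we bound $\dim\calM_k$ by the dimension of such a
space, for an inner form of $\GL_{2m}$, plus the dimension of a central
leaf for an orthogonal group. We prove this bound directly, using the
internal Hom $p$-divisible groups of Chai-Oort and Caraiani-Scholze
\cite{cs}. The Rapoport-Zink spaces are estimated by means of the
dimension formula for affine Deligne-Lusztig varieties
\cite{viehmann,zhu}. When $B_v$ is the division algebra the group is not
quasi-split, and we compare two projections to the affine Grassmannian.
Flatness then follows from Mumford's method of counting equations.

\begin{remark}\
\begin{enumerate}
\item Theorem~\ref{thm:flat} shows that \cite[Theorem 1.1 (1)]{yu} needs
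the additional hypothesis that $p$ splits completely in $F$.
Remark~\ref{rem:example} gives an explicit counterexample at an inert
prime.
\item It is remarked in \cite[Section 1.3]{yu} that this flatness result
has no analogue for $m>1$. The example cited there, from \cite{pr3},
concerns self-dual lattice chains, which define a different moduli
problem. The flatness of $\calM_K$ does not depend on $m$.
\item The paper \cite{yu} uses coarse moduli schemes. These have the same
dimensions as the stacks, and flatness over $\Z_{(p)}$ passes to quotients
by finite groups. So all our results on flatness and dimension hold for
the coarse moduli schemes too.
\end{enumerate}
\end{remark}

\subsection{Part (b)}
For separable polarizations we prove the following.

\begin{thm}\label{thm:sep}
Let $p\neq2$. Suppose that for every $v|p$ either $e_v=1$, or $e_v=2$ and
$B_v$ is the matrix algebra. Then $\calMpK$ is flat over $\Z_{(p)}$ for
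every $m\geq1$.
\end{thm}

This covers every $B$ at every odd prime unramified in $F$. We have not
been able to remove the hypothesis on $e_v$, which for $m=1$ is absent
from \cite[Theorem 1.1 (2)]{yu}; see Question~\ref{q}.

Recent work on local models of type D is concerned with the spin
condition of Pappas and Rapoport \cite{pr3}. After Smithling's result on
topological flatness \cite{smithling}, Yang \cite{yang} and Yang, Zachos
and Zhao \cite{yzz} proved that the spin local models of even orthogonal
similitude groups are flat with reduced special fiber. For the model
without the spin condition, \cite{yzz} proves topological flatness in the
quasi-split non-split case. Theorem~\ref{thm:sep} gives flatness of the
original moduli problem, with no spin condition. Its special fiber can
have embedded points (Remark~\ref{rem:embedded}), so one cannot argue by
reducedness. We bound its Hilbert function by the invariants of an
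auxiliary spherical subgroup and compare with Howe duality. When $B_v$ is
the division algebra, a chart of the local model is a fiber of the
orthogonal monoid. The coordinate ring of that monoid was studied by
other methods by Cliff \cite{cliff} and by Doty and Hu \cite{doty-hu}, and
Cliff's method is adapted in \cite{yang}.

The assumption $p\neq2$ is made only in Section~\ref{sec:local}.

\section{Moduli spaces}\label{sec:moduli}

\subsection{The determinant condition}
For $a\in O_B$ let ${\rm char}(a)\in\Z[T]$ be its reduced characteristic
polynomial over $\Q$, which has degree $2d$. The determinant condition is
\begin{equation}\label{eq:K}
{\rm char}(\iota(a)\,|\Lie A)={\rm char}(a)^m\qquad\text{for all }a\in O_B.
\end{equation}
It is automatic in characteristic zero \cite[Section 2.3]{yu}. The stack
$\calM$ is a Deligne-Mumford stack, locally of finite type. In local
arguments we tacitly pass to an \'etale cover by a scheme.

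\begin{lemma}\label{lem:ss}
There is a supersingular object in $\calM(k)$.
\end{lemma}
\begin{proof}
Let $E$ be a supersingular elliptic curve and $D=\End(E)\otimes\Q$. There
is a quaternion $F$-algebra $B'$ with
$B\otimes_FB'\simeq\Mat_2(D\otimes F)\subset\Mat_{2d}(D)$. Hence $O_B$ acts
on an abelian variety isogenous to $E^{2dm}$. A compatible polarization
exists by \cite[Lemma 9.2]{kottwitz}.
\end{proof}

\subsection{Isocrystals}\label{sec:isoc}
Let $X=\prod_{v|p}X_v$ be the $p$-divisible group of an object of
$\calM(k)$. Fix $v$, and write $e=e_v$ and $f=f_v$. Let $\pi$ be a
uniformizer of $F_v$, and let $\breve F$ be the completed maximal
unramified extension of $F_v$, with ring of integers $\breve O$. Let $M$
be the Dieudonn\'e module of $X_v$, with Frobenius $\sfF$. We use the
decompositions of \cite[Sections 4.3 and 5.1]{yu}.

If $B_v$ is the matrix algebra, then $e_{11}M=\bigoplus_{i\in\Z/f\Z}M^i$
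with $\sfF M^i\subset M^{i+1}$. We put $\Phi=\sfF^f$. If $B_v$ is the
division algebra, then $M=\bigoplus_{i\in\Z/2f\Z}M^i$ with
$\sfF M^i\subset M^{i+1}$ and $\Pi M^i\subset M^{i+f}$, where $\Pi\in B_v$
satisfies $\Pi^2=-\pi$. We put $\Phi=\sfF^f\Pi^{-1}$. In both cases
$N=M^0[1/p]$ has dimension $2m$ over $\breve F$, and $(N,\Phi)$ is an
isocrystal relative to $F_v$. By \cite[Lemma 5.2]{yu}, the determinant
condition at $v$ is equivalent to
\begin{equation}\label{eq:Kv}
\dim_kM^{i+1}/\sfF M^i=em\qquad\text{for all }i.
\end{equation}

Let $s_1\ge\dots\ge s_{2m}$ be the slopes of $\Phi$, normalized so that
$\pi$ has valuation one. Put $\bar s=d_v/2$ in the matrix case and
$\bar s=(d_v-1)/2$ in the division case, and let $y_i=s_i-\bar s$. The
slopes of $X_v$ are the numbers $\frac12+y_i/d_v$, each taken $2d_v$
times. As $X_v$ is isogenous to its dual, $y_{2m+1-i}=-y_i$. Note that
$\bar s\in\Z$ if and only if $\epsilon_v=0$.

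Let $\defect$ be $2m$ minus the number of simple summands of $(N,\Phi)$.
Define
\[
\gamma_v=\frac12\sum_{i<j}(s_i-s_j)+\frac12\defect,\qquad
c_v=\sum_{i<j}\max(y_i+y_j,0).
\]

\begin{lemma}\label{lem:numerical}
We have $c_v-\gamma_v\le-\epsilon_vm/2$. If $X_v$ is supersingular, then
$\gamma_v=\epsilon_vm/2$.
\end{lemma}
\begin{proof}
By the symmetry of the $y_i$,
\[
2c_v+\sum_i|y_i|=\sum_{i,j}\max(y_i+y_j,0)=\sum_{i,j}\max(y_i-y_j,0)
=\sum_{i<j}(s_i-s_j).
\]
Thus $2(\gamma_v-c_v)=\sum_i|y_i|+\defect\geq0$. A simple summand of rank
$h$ and slope $s$ contributes $h|s-\bar s|+h-1$ to this number. If
$\epsilon_v=1$, the contribution is at least $h/2$: this is clear for
$h\ge2$, and for $h=1$ we have $s\in\Z$ and so $|s-\bar s|\geq1/2$. The
ranks add up to $2m$, which proves the inequality. In the supersingular
case all $s_i$ equal $\bar s$, and $\defect=\epsilon_vm$.
\end{proof}

\section{Dimensions of Rapoport-Zink spaces}\label{sec:rz}

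Keep the notation of Section~\ref{sec:isoc}. Consider the formal scheme of
$p$-divisible groups with an action of $O_{B_v}$ and an $O_{B_v}$-linear
quasi-isogeny from $X_v$. No polarization is involved. Its reduced
subscheme $\calN_v$ is locally of finite type over $k$
\cite[Theorem 2.16]{rz}. Let $\calN_{v,K}\subset\calN_v$ be the locus where
\eqref{eq:Kv} holds. The goal of this section is the following.

\begin{prop}\label{prop:rz}\
\begin{enumerate}
\item We have $\dim\calN_v\le\frac12n_vm^2-\gamma_v$, unless $B_v$ is the
division algebra and $f$ is even. In that case the bound holds after
adding $\lfloor m^2/2\rfloor$.
\item If $X_v$ is supersingular, then $\dim\calN_{v,K}\ge\delta_v$.
\end{enumerate}
\end{prop}

\subsection{Chains of lattices}
We regard $\breve O$-lattices in $N$ as points of the Witt vector affine
Grassmannian of $\GL_{2m}$. Dieudonn\'e theory over perfect rings
identifies the perfection of $\calN_v$ with a space of tuples of lattices,
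as in \cite[Section 3]{zhu}. For a dominant $\mu\in\Z^{2m}$ put
$\langle\rho,\mu\rangle=\frac12\sum_{i<j}(\mu_i-\mu_j)$. Let $\Psi$ be the
product of $\Phi$ with a power of $\pi$. We use two results from
\cite[Sections 2 and 3]{zhu}.
\begin{itemize}
\item[(i)] The space of lattices $Y$ such that $(Y,\Psi Y)$ has relative
position $\le\mu$ has dimension $\langle\rho,\mu\rangle-\gamma_v$, if it
is non-empty.
\item[(ii)] Convolution is semismall. That is, if $(Y_0,Y_n)$ is fixed and
has relative position $\mu$, then the sequences $Y_0,\dots,Y_n$ with
successive relative positions $\mu^{(1)},\dots,\mu^{(n)}$ form a space of
dimension at most $\langle\rho,\sum_i\mu^{(i)}-\mu\rangle$.
\end{itemize}
Zhu combines them in the same way as below to treat unramified Weil
restrictions.

Let $a_1,\dots,a_n\ge0$ be integers with sum $a$. A \emph{$\Psi$-chain of
type $(a_1,\dots,a_n)$} is a sequence of lattices
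\[
Y_0\supset Y_1\supset\dots\supset Y_n=\Psi Y_0,\qquad
\pi^{a_i}Y_{i-1}\subset Y_i .
\]
We call it \emph{balanced} if $Y_{i-1}/Y_i$ has length $a_im$ for all $i$.

\begin{lemma}\label{lem:chain}
The space of $\Psi$-chains of type $(a_1,\dots,a_n)$ has dimension at most
$\frac12am^2-\gamma_v$. If $\Psi$ is isoclinic of slope $a/2$, then the
balanced chains form a subspace of exactly this dimension.
\end{lemma}
\begin{proof}
The relative position $\mu^{(i)}$ of $(Y_{i-1},Y_i)$ has entries in
$[0,a_i]$, so $\langle\rho,\mu^{(i)}\rangle\le a_im^2/2$. Stratify by the
$\mu^{(i)}$ and by the relative position of $(Y_0,Y_n)$, and project to
$Y_0$. Then (i) and (ii) give the upper bound.

Write $\omega=(1^m,0^m)$. A chain is balanced if and only if
$\mu^{(i)}\le a_i\omega$ for all $i$. Convolution maps onto the Schubert
variety of $a\omega$. Hence the balanced chains map onto the space in (i)
with $\mu=a\omega$. If $\Psi$ is isoclinic of slope $a/2$, this space is
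non-empty, and its dimension is $\frac12am^2-\gamma_v$.
\end{proof}

\subsection{Unramified case}\label{sec:rz-split}
Suppose that $B_v$ is the matrix algebra. To a point of $\calN_v$ with
Dieudonn\'e module $M$ attach the lattices $L_i=\sfF^iM^{-i}\subset N$ for
$0\le i\le f$. The conditions $pM\subset\sfF M\subset M$ say exactly that
$(L_i)$ is a $\Phi$-chain of type $(e,\dots,e)$. Condition \eqref{eq:Kv}
says that this chain is balanced. So Proposition~\ref{prop:rz} follows in
this case from Lemmas~\ref{lem:chain} and \ref{lem:numerical}.

\subsection{Ramified case: the upper bound}
Suppose that $B_v$ is the division algebra. Put $L_i=\sfF^iM^{-i}$ and
$L_i'=\sfF^i\Pi M^{f-i}$ for $0\le i\le f$. This identifies the points of
$\calN_v$ with the tuples of lattices in $N$ that satisfy
\begin{equation}\label{eq:ladder}
\begin{gathered}
L_i\supset L'_i\supset\pi L_i,\qquad
L_{i-1}\supset L_i\supset\pi^eL_{i-1},\qquad
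L'_{i-1}\supset L'_i\supset\pi^eL'_{i-1},\\
L_f=\Phi L'_0,\qquad L'_f=\pi\Phi L_0 .
\end{gathered}
\end{equation}
Condition \eqref{eq:Kv} says that all $L_{i-1}/L_i$ and $L'_{i-1}/L'_i$ have
length $em$.

Write $x_i=(L_i,L'_i)$. Fixing the $\GL(N)$-orbit of each pair
$(x_{i-1},x_i)$ divides $\calN_v$ into finitely many locally closed strata.
Let $Z$ be one of them. For given $x_{i-1}$ and $L_i$, the lattices $L'_i$
for which $(x_{i-1},x_i)$ lies in the prescribed orbit form an orbit of the
stabilizer of $(x_{i-1},L_i)$. Let $\phi_i$ be its dimension. Define
$\phi'_i$ in the same way, with the roles of $L_i$ and $L'_i$ exchanged.
These numbers depend only on $Z$.

\begin{lemma}\label{lem:fibers}
We have $\phi_i+\phi'_i\le m^2$.
\end{lemma}
\begin{proof}
Any two periodic lattice chains lie in a common apartment. So there is a
basis $u_1,\dots,u_{2m}$ of $L_i$ such that each lattice in $x_{i-1}$ and
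$x_i$ is spanned by multiples of the $u_a$. Say that $L'_i$ is spanned by
the $u_a$ with $a\in I$ and the $\pi u_b$ with $b\notin I$. The order
$\grA=\End(L_{i-1})\cap\End(L'_{i-1})$ is spanned by multiples of the matrix
units $E_{ab}$, where $E_{ab}u_b=u_a$.

The numbers $\phi_i$ and $\phi_i'$ are the colengths of
$\grA\cap\End(L_i)\cap\End(L'_i)$ in $\grA\cap\End(L_i)$ and in
$\grA\cap\End(L'_i)$, respectively. Thus, among the pairs $(a,b)$ with
$a\in I$ and $b\notin I$, the number $\phi_i$ counts those with
$E_{ba}\in\grA$, and $\phi'_i$ counts those with $\pi^{-1}E_{ab}\in\grA$. No
pair is counted twice, because $\pi^{-1}E_{aa}\notin\grA$. There are
$|I|(2m-|I|)\le m^2$ pairs.
\end{proof}

We have two maps from $Z$ to spaces of $\pi\Phi$-chains, given by
\[
(L_0,L_1,\dots,L_f,L'_f)\qquad\text{and}\qquad
(L_0,L'_0,L'_1,\dots,L'_f).
\]
The types are $(e,\dots,e,1)$ and $(1,e,\dots,e)$, and both have sum
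$d_v+1$. By the last line of \eqref{eq:ladder}, either chain determines
$x_0$ and $x_f$. Choosing the missing lattices in $x_1,\dots,x_{f-1}$ one
after another, we see that the fibers of the two maps have dimension at
most $\sum_{i=1}^{f-1}\phi_i$ and $\sum_{i=1}^{f-1}\phi'_i$, respectively.
Use the smaller of these two integers. Lemmas~\ref{lem:chain} and
\ref{lem:fibers} give
\[
\dim Z\le\frac{(d_v+1)m^2}{2}-\gamma_v+
\left\lfloor\frac{(f-1)m^2}{2}\right\rfloor .
\]
This is Proposition~\ref{prop:rz} (1).

\subsection{Ramified case: the lower bound}
Assume in addition that $X_v$ is supersingular, so that $\Phi$ is isoclinic
of slope $(d_v-1)/2$. Suppose we are given lattices $Y_i$ and $Z_i$, for
$0\le i\le f$, such that
\[
Y_{i-1}\supset Y_i\supset\pi^{e-1}Y_{i-1},\qquad
Y_i\supset Z_i\supset\pi Y_i ,
\]
where $Y_{i-1}/Y_i$ has length $(e-1)m$ and $Y_i/Z_i$ has length $m$. Then
\[
Y_{i-1}\supset Z_i\supset\pi^eY_{i-1},\qquad
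Z_{i-1}\supset\pi Y_i\supset\pi^eZ_{i-1},
\]
and in both cases the first quotient has length $em$. Hence the lattices
\[
(L_i,L_i')=\begin{cases}
(\pi^jY_i,\ \pi^jZ_i)&\text{if }i=2j,\\
(\pi^jZ_i,\ \pi^{j+1}Y_i)&\text{if }i=2j+1
\end{cases}
\]
satisfy the first line of \eqref{eq:ladder} and the determinant condition.
It remains to arrange the second line.

Suppose that $f$ is odd. Put $\Psi=\pi^{(1-f)/2}\Phi$, which has slope
$(d_v-f)/2$. Let $(Y_0,\dots,Y_f)$ be any balanced $\Psi$-chain of type
$(e-1,\dots,e-1)$. Choose $Z_0,\dots,Z_{f-1}$ freely, each in a Grassmannian
of dimension $m^2$, and put $Z_f=\Psi Z_0$. Then $L_f=\Phi Z_0$ and
$L'_f=\pi\Phi Y_0$, as required. By Lemma~\ref{lem:chain} we obtain a
subspace of $\calN_{v,K}$ of dimension
\[ \tfrac12(d_v-f)m^2-\gamma_v+fm^2=\delta_v. \]

Suppose that $f$ is even. Put $\Psi=\pi^{1-f/2}\Phi$, which has slope
$(d_v-f+1)/2$. Let $(Y_0,\dots,Y_f,Z_f)$ be any balanced $\Psi$-chain of type
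$(e-1,\dots,e-1,1)$. Put $Z_0=\pi\Psi^{-1}Y_f$ and choose
$Z_1,\dots,Z_{f-1}$ freely. Again $L_f=\Phi Z_0$ and $L'_f=\pi\Phi Y_0$. We
obtain a subspace of dimension
\[ \tfrac12(d_v-f+1)m^2-\gamma_v+(f-1)m^2=\delta_v. \]
This completes the proof of Proposition~\ref{prop:rz}.\qed

\section{Dimensions of special fibers}\label{sec:dim}

\subsection{The lower bound}\label{sec:lower}
Let $(A_0,\lambda_0,\iota_0)$ be as in Lemma~\ref{lem:ss}, and form the
spaces $\calN_{v,K}$ for its $p$-divisible group. By
Proposition~\ref{prop:rz} (2), their product contains a variety $Z$ of
finite type and of dimension at least $\sum_v\delta_v$. A multiple of the
universal quasi-isogeny over $Z$ is an isogeny. Dividing $A_0\times Z$ by
its kernel gives an abelian scheme $A$ over $Z$ with an $O_B$-action
$\iota$. It satisfies \eqref{eq:K}, because $Z$ is reduced and every closed
fiber does.

A multiple of the inverse of $A_0\times Z\to A$ is an $O_B$-linear isogeny
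$\varphi:A\to A_0\times Z$. The triple $(A,\varphi^*\lambda_0,\iota)$ defines
a morphism $Z\to\calM_{K,k}$. A point $z\in Z(k)$ is determined by
$\varphi_z$. For a fixed polarized abelian variety $(A',\lambda')$, the
isogenies $\varphi':A'\to A_0$ with $\varphi'^*\lambda_0=\lambda'$ are finite
in number, since they have a fixed length in a positive definite lattice.
So the morphism has finite fibers, and
\[ \dim\calM_{K,k}\ge\sum_v\delta_v. \]

\subsection{Endomorphisms of a constant $p$-divisible group}\label{sec:hom}
Let $X$ be the $p$-divisible group of an object of $\calM(k)$, and let $V$
be its isocrystal. We recall the following from \cite[Section 4.1]{cs},
applied to the isoclinic factors of $X$ up to isogeny. There is a
$p$-divisible group $\calH$ over $k$ such that
\[ \End(X_A)[1/p]=T_p\calH(A)[1/p] \]
for all $k$-algebras $A$, functorially and with denominators bounded
independently of $A$. If $\Qp/\Zp$ and $\mu_{p^\infty}$ are given the slopes
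$0$ and $-1$, then the isocrystal of $\calH$ is the part of slope $\le0$ of
$\End(V)$. The connected part $\calH^\circ$ corresponds to homomorphisms
between different isoclinic factors, and these all change the slope in the
same direction.

Let $A$ be local with residue field $k$. It follows that the kernel of
\[ \End(X_A)[1/p]\to\End(X)[1/p] \]
is $T_p\calH^\circ(A)[1/p]$. This ideal is nilpotent, of index at most the
number of slopes of $X$, and it is zero if $A$ is reduced.

Let $\dagger$ be the involution defined by the polarization. Averaging with
a separability idempotent of $B\otimes\Qp$, followed by
$y\mapsto(y-y^\dagger)/2$, is a projector onto the $B$-linear elements with
$y^\dagger=-y$. It is functorial in $A$ with bounded denominators, so it
defines an idempotent in $\End(\calH^\circ)[1/p]$. Let
$\calG\subset\calH^\circ$ be the corresponding $p$-divisible subgroup. Thus
$T_p\calG(A)[1/p]$ consists of the $B$-linear $y\in T_p\calH^\circ(A)[1/p]$
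with $y^\dagger=-y$.

\begin{lemma}\label{lem:G}
The connected $p$-divisible group $\calG$ has dimension $c=\sum_vc_v$.
\end{lemma}
\begin{proof}
Its isocrystal is the part of negative slope of the Lie algebra
$\mathfrak g\subset\End(V)$ of $B$-linear skew endomorphisms. Extend scalars
to an algebraic closure of $W[1/p]$, keeping the grading by slopes. By
Morita equivalence, the $v$-component of $\mathfrak g$ becomes a product of
$d_v$ orthogonal Lie algebras. Each is the second exterior power of a
quadratic space of dimension $2m$ with a basis of degrees $y_i/d_v$. So the
slopes of this component are the $(y_i+y_j)/d_v$ with $i<j$, each taken
$d_v$ times. They are symmetric about zero, and the negative ones add up to
$-c_v$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:leaf}
Let $S$ be an irreducible component of $\calM_k$, with its reduced
structure. Let $x\in S(k)$ be a smooth point near which the Newton polygon
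is constant, and form $\calN_v$ and $c_v$ for the $p$-divisible group $X$ of
$x$. Then
\[ \dim S\le\sum_{v|p}(\dim\calN_v+c_v). \]
\end{prop}
\begin{proof}
Let $R_0$ be the complete local ring of $S$ at $x$, and let $\calX$ be the
$p$-divisible group over it. The ring $R_0$ is normal and strictly
henselian, and the Newton polygon is constant. By
\cite[Corollary 3.2]{oort-zink}, $\calX$ becomes isogenous to a constant
group over the perfection $R_0^\perf$. So there is a quasi-isogeny
\[ \rho_1:X_{R_0^\perf}\to\calX_{R_0^\perf} \]
which is the identity at the closed point. Since $R_0^\perf$ is reduced,
quasi-endomorphisms of $X$ over it are determined at the closed point
(Section~\ref{sec:hom}). Hence $\rho_1$ respects the $O_B$-actions and the
polarizations.

In particular, $\rho_1$ defines a morphism
$\Spec R_0^\perf\to\prod_v\calN_v$. Pull back a system of parameters at the
image of the closed point. After raising to a power of $p$, we get at most
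$\sum_v\dim\calN_v$ elements of the maximal ideal of $R_0$. Let $R$ be the
quotient of $R_0$ by a prime ideal minimal over these elements, and let
$\grm$ be its maximal ideal. Then
\[ \dim R\ge\dim S-\sum_v\dim\calN_v . \]
The morphism is constant on $\Spec R^\perf$, which means that $\rho_1$ is an
isomorphism over $R^\perf$. It remains to show that $\dim R\le c$.

By rigidity, the identity of $X$ lifts uniquely to a quasi-isogeny
$\rho_2:X_{R/\grm^2}\to\calX_{R/\grm^2}$, and this lift respects the
additional structures. Over the local ring $R'=R^\perf/\grm^2R^\perf$ put
$g=\rho_1^{-1}\rho_2$. This element is $B$-linear, satisfies
$g^\dagger g=1$, and is the identity at the closed point. By
Section~\ref{sec:hom}, $g-1$ is nilpotent and
\[ y=\log g\in T_p\calG(R')[1/p]. \]

Choose $n$ such that, for every $k$-algebra $A$ and every
$z\in p^nT_p\calG(A)$, the finite sums $\exp(\pm z)$ lie in $\End(X_A)$. The
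natural map $T_p\calG(A)[1/p]\to\calG(A)$ has kernel $T_p\calG(A)$, and
$\calG\simeq\Spf k[[T_1,\dots,T_c]]$ by Lemma~\ref{lem:G}. The image of
$p^{-n}y$ in $\calG(R')$ thus has $c$ nilpotent coordinates. Lift them to
elements $t_1,\dots,t_c$ of the maximal ideal of $R^\perf$, and put
$R''=R'/(t_1,\dots,t_c)$. Over $R''$ we have $y\in p^nT_p\calG(R'')$. So $g$
is an automorphism, and $\rho_2=\rho_1g$ is an isomorphism, over $R''$.

The ideal $I=\grm R''$ has square zero, and $\rho_2$ is the identity modulo
$I$. Hence $\calX_{R''}$ is the trivial lift of $X_{R''/I}$. By
Grothendieck-Messing theory \cite{messing}, lifts are classified by matrices
with entries in $I$, and the matrix of $\calX_{R''}$ is the image of that of
$\calX_{R/\grm^2}$. The entries of the latter span $\grm/\grm^2$, because by
the Serre-Tate theorem $R$ is a quotient of the universal deformation ring
of $X$. Therefore $I=0$, that is,
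\[ \grm R^\perf\subset(t_1,\dots,t_c)+\grm^2R^\perf . \]
As $\grm$ is finitely generated, Nakayama's lemma gives
$\grm R^\perf\subset(t_1,\dots,t_c)$. Suitable powers of the $t_i$ lie in $R$
and generate an $\grm$-primary ideal. So $\dim R\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The lower bound was shown in Section~\ref{sec:lower}. By
Propositions~\ref{prop:leaf} and \ref{prop:rz} (1), every component $S$ of
$\calM_k$ satisfies
\[
\dim S\le\sum_v\left(\tfrac12n_vm^2-\gamma_v+c_v\right)+
\tau\lfloor m^2/2\rfloor .
\]
By Lemma~\ref{lem:numerical}, the $v$-th summand is at most $\delta_v$.
\end{proof}

\section{Flatness of $\calM_K$}\label{sec:flat}

We prove Theorem~\ref{thm:flat}. The implication (2)$\Rightarrow$(3) is
standard.

\subsection{The totally split case}
Assume (1), so that $O_B\otimes\Zp\simeq\Mat_2(\Zp)^d$. Let
$x=(A,\lambda,\iota)\in\calM(k)$. By Morita equivalence $X_v=X_{v,1}^2$,
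where $X_{v,1}$ has height $2m$. It has dimension $m$, since it is isogenous
to its dual. By the Serre-Tate theorem, the universal deformation ring $P$
of $(A,\iota)$ is a power series ring over $W$ in $dm^2$ variables. The
$v$-component of the Lie algebra over $P$ is $\Zp^2\otimes P^m$, so
\eqref{eq:K} holds over $P$. As $x$ is arbitrary, $\calM=\calM_K$.

The complete local ring of $\calM\otimes W$ at $x$ is $P/J$, where $J$
defines the locus to which $\lambda$ lifts.

\begin{lemma}\label{lem:equations}
The ideal $J$ is generated by $dm(m+1)/2$ elements.
\end{lemma}
\begin{proof}
Let $\grm$ be the maximal ideal of $P$. By the Artin-Rees lemma we may
choose $n$ with $J\cap\grm^n\subset\grm J$. The surjection
\[ P'=P/(\grm J+\grm^n)\longrightarrow P/(J+\grm^n) \]
has kernel $J/\grm J$, of square zero. The polarization is defined over the
target. It induces a skew-symmetric pairing $\langle\ ,\,\rangle$, with
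$\langle bu,w\rangle=\langle u,b^*w\rangle$, on the value of the Dieudonn\'e
crystal at $P'$. By Grothendieck-Messing theory, it lifts to an
intermediate quotient of $P'$ exactly when the Hodge filtration $\calF$
becomes isotropic there. So the values of the pairing on $\calF$ generate
$J/\grm J$.

The summands $\calF_v$ are mutually orthogonal. Since $e_{11}^*=e_{22}$, both
$e_{11}\calF_v$ and $e_{22}\calF_v$ are isotropic. The element
$C=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ maps the first
isomorphically onto the second. Hence $J/\grm J$ is generated by the values
of the forms $\langle u,Cw\rangle$ on the $d$ free modules $e_{11}\calF_v$ of
rank $m$. These forms are symmetric, as $C^*=-C$. Now apply Nakayama's
lemma.
\end{proof}

Here $\tau=0$ and $n_v=1$ for all $v$. So Theorem~\ref{thm:dim} gives
\[
\dim P/(J,p)\le\frac{dm(m-1)}{2}=\dim P-\left(\frac{dm(m+1)}{2}+1\right).
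\]
Since $P$ is regular, the generators from Lemma~\ref{lem:equations},
followed by $p$, form a regular sequence. Thus $P/J$ is a flat complete
intersection over $W$ of relative dimension $dm(m-1)/2$. This proves (2) and
the last assertion of the theorem.

\subsection{The remaining cases}
For every $v$ we have
\[
\delta_v-\frac{d_vm(m-1)}{2}=
\frac{(n_v-d_v)m^2+(d_v-\epsilon_v)m}{2}\ge0 .
\]
Equality holds only if $n_v=d_v=1$, that is, only if $B_v\simeq\Mat_2(\Qp)$.
So if (1) fails, then $\dim\calM_{K,k}>dm(m-1)/2$ by
Theorem~\ref{thm:dim}. The closure of the generic fiber meets $\calM_{K,k}$
in dimension at most $dm(m-1)/2$. Hence some point of $\calM_K(k)$ lies
outside this closure, and (3) fails. This completes the proof of
Theorem~\ref{thm:flat}.\qed

\begin{remark}\label{rem:example}
Let $m=1$, let $F$ be real quadratic with $p$ inert, and let $B$ be split at
$p$. For a supersingular point, $N$ has dimension two and $\Phi$ has slope
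one. Choose a lattice $L_0$ with $\Phi L_0=pL_0$. Every line in $L_0/pL_0$
gives a balanced chain $L_0\supset L_1\supset\Phi L_0$. By
Sections~\ref{sec:rz-split} and \ref{sec:lower}, these chains give a curve in
$\calM_{K,k}$, while the generic fiber has dimension zero. So $\calM_K$ is not
flat, although $p$ is unramified in $B$.
\end{remark}

\section{Computation of local models}\label{sec:local}

In this section $p\neq2$, and we prove Theorem~\ref{thm:sep}. Let $\Omega$ be
an algebraic closure of $W[1/p]$.

\subsection{A reduction step}\label{sec:reduction}
By the local model diagram (\cite[Chapter 3]{rz} and
\cite[Sections 9.2 and 9.3]{yu}), the complete local rings of
$\calMpK\otimes W$ at its $k$-points are complete local rings of a product of
projective $W$-schemes. There is one factor for each $v|p$ and each
embedding of the residue field of $v$ into $k$. It suffices to show that
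each factor is flat. The normal forms of \cite[Lemmas 4.1 and 4.2]{yu} give
the following descriptions.

If $B_v$ is the matrix algebra and $e_v=1$, the factor is the scheme $\OGr$ of
Lagrangians in a split quadratic module of rank $2m$, which is smooth. Under
the hypothesis of Theorem~\ref{thm:sep} there are two other cases.
\begin{itemize}
\item[(I)] $B_v$ is the matrix algebra and $e_v=2$. Let $O=W[\pi]$ with
$\pi^2=p$, and put $\ell(a+b\pi)=b$. Give $\Lambda=O^m\oplus O^m$ the
hyperbolic symmetric form composed with $\ell$. Then $\bfM$ is the scheme of
$\pi$-stable Lagrangians $\calF$ in $\Lambda$. We have
$\bfM_\Omega\simeq\OGr_\Omega\times\OGr_\Omega$.
\item[(II)] $B_v$ is the division algebra and $e_v=1$. Let $\Lambda$ and
$\Lambda'$ be free $W$-modules with dual bases $(x_i)$ and $(x'_i)$, where
$1\le i\le2m$. Put
\[
\Pi x_i=x'_i,\ \ \Pi x'_i=-px_i\quad(i\le m),\qquad
\Pi x_i=-px'_i,\ \ \Pi x'_i=x_i\quad(i>m).
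\]
Then $\bfM$ is the scheme of subbundles $\calF$ of rank $m$ in $\Lambda$ such
that $\calF\oplus\calF^\perp$ is $\Pi$-stable. We have
$\bfM_\Omega\simeq\OGr_\Omega$.
\end{itemize}
We have left out the determinant condition. It is closed and holds on the
generic fiber, so it holds on $\bfM$ once $\bfM$ is known to be flat.

Let $\calL$ be an ample line bundle on $\bfM$. For large $r$, the formation of
$H^0(\bfM,\calL^r)$ commutes with reduction modulo $p$. Hence these
$W$-modules are free, and $\bfM$ is flat, as soon as
\begin{equation}\label{eq:hilbert}
h^0(\bfM_k,\calL^r)\le h^0(\bfM_\Omega,\calL^r)\qquad\text{for all }r\gg0 .
\end{equation}

\subsection{Spinors and invariants}
Let $Q$ be a free module. A Lagrangian subbundle of $Q\oplus Q^*$ annihilates
a unique line subbundle of the Clifford module $\bigwedge Q$, its \emph{spinor
line}. This gives a closed embedding of the scheme of Lagrangians into
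$\mathbf P(\bigwedge Q)$. The square of the spinor line is isomorphic to the
determinant of the Lagrangian. Let $h(r)=h^0(\OGr_\Omega,\mathcal O(r))$ for
this embedding. By skew Howe duality for the pair $(O_r,\mathfrak{so}_{2m})$
\cite[Chapter 4]{howe}, the $\SO_r$-invariants in
$\bigwedge(\Omega^r\otimes\Omega^m)$ form the sum of the two irreducible
$\mathfrak{so}_{2m}$-modules whose highest weights are $r$ times a half-spin
weight. By the Borel-Weil theorem, therefore,
\begin{equation}\label{eq:howe}
h(r)=\dim\Big(\big({\textstyle\bigwedge}\Omega^r\big)^{\otimes m}\Big)^{\SO_r}.
\end{equation}

Recall that a \emph{good filtration} of a module for a reductive group is one
whose quotients are induced from characters of a Borel subgroup. Tensor
products of modules with good filtrations have good filtrations, by the
theorem of Donkin and Mathieu \cite[II.4.21]{jantzen}. The spinor module $S$
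of $\Spin_{2r}$ has one, being the sum of two minuscule modules. Since
$p\neq2$, the exterior algebra of the standard module is isomorphic to
$S\otimes S$, and so it has one too.

\begin{lemma}\label{lem:spherical}
Let $G$ be a split reductive group over $W$, and let $E$ be a representation
on a finite free $W$-module such that $E_k$ has a good filtration. Let
$H\subset G_k$ be a smooth closed subgroup, and let $\calB$ be a Borel
subgroup of $G_k$ with $H\calB$ dense. Then $\dim E_k^H$ is at most the number
of irreducible summands of $E_\Omega$ that are induced from a weight which,
as a character of $\calB$, is trivial on $H\cap\calB$.
\end{lemma}
\begin{proof}
An $H$-invariant element of the module induced from $\chi$ is a function on
$G_k$ which is determined by its value at the identity. This value is zero
unless $\chi$ is trivial on $H\cap\calB$. Taking invariants is left exact.
Finally, by comparison of characters, the weights occurring in a good
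filtration of $E_k$ are those of the irreducible summands of $E_\Omega$, with
the same multiplicities.
\end{proof}

We also use the following observation. Let $H$ be a smooth connected affine
group over $k$, and let $R$ be any $k$-algebra. Then every character of $H_R$
is trivial on $[H,H]_R$. Indeed, a product of commutator maps
$H^{2n}\to[H,H]$ is schematically dominant, and it stays so after base change
from $k$.

\subsection{Case (I)}\label{sec:caseI}
Let $\calL$ be the inverse of the spinor line of $\calF$, and let $r\ge3$. Give
$U=O^r$ the perfect form $\ell(\sum u_iw_i)$, and put $G=\SO(U)$. The quadratic
module $\Lambda\otimes W^r$ is $U^m\oplus U^m$, with Clifford module
\[
E=\big({\textstyle\bigwedge_W}O^m\big)^{\otimes r}
=\big({\textstyle\bigwedge_W}U\big)^{\otimes m}.
\]
The group $G$ acts compatibly on both, and $E_k$ has a good filtration. Let
$H\subset G_k$ be $\SO_r(k[\pi]/(\pi^2))$, regarded as an algebraic group over
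$k$. It is the semidirect product of $\SO_r$ with its Lie algebra, so it is
smooth, connected and perfect.

Let $\calF\in\bfM(R)$ for a $k$-algebra $R$. Since $\calF$ is $\pi$-stable, the
Lagrangian $\calF\otimes W^r$ is stable under $H_R$. So $H_R$ acts on its
spinor line $\calL^{-r}\subset E_R$ by a character, which is trivial. Thus
$\calL^{-r}$ lies in $E_k^H\otimes R$. The map $E_k^*\to H^0(\bfM_k,\calL^r)$
therefore factors through the dual of $E_k^H$. Its image is spanned by the
products of $r$ linear forms, so it is surjective for large $r$. Hence
\begin{equation}\label{eq:inv}
h^0(\bfM_k,\calL^r)\le\dim E_k^H\qquad(r\gg0).
\end{equation}

The subspaces $k^r$ and $\pi k^r$ are complementary Lagrangians in $U_k$. They
define a Levi subgroup $\GL_r$ and opposite unipotent radicals $\calU^\pm$, with
$H=\SO_r\ltimes\calU^+$. Let $\calB$ be the product of $\calU^-$ with the upper
triangular subgroup of $\GL_r$. Then $H\cap\calB$ is the finite group of
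diagonal matrices with entries $\pm1$ and determinant one. As
$\dim H=r(r-1)=\dim G_k/\calB$, the set $H\calB$ is dense.

A weight $(\chi_1,\dots,\chi_r)\in\Z^r$ is trivial on $H\cap\calB$ if and only
if all $\chi_i$ have the same parity. By the Cartan-Helgason theorem
\cite[Chapter V, Theorem 4.1]{helgason}, the dominant weights with this
property are exactly those of the irreducible representations of $\SO_{2r}$ in
characteristic zero which have a non-zero vector fixed by $\SO_r\times\SO_r$.
Lemma~\ref{lem:spherical} and \eqref{eq:howe} now give
\[
\dim E_k^H\le\dim E_\Omega^{\SO_r\times\SO_r}=h(r)^2=h^0(\bfM_\Omega,\calL^r).
\]
This proves \eqref{eq:hilbert}.

\subsection{Case (II)}
Let $\calL=(\det\calF)^{-1}$, so that $h^0(\bfM_\Omega,\calL^r)=h(2r)$. Put
$U=W^r\oplus(W^r)^*$, with spinor module $S=\bigwedge W^r$. The bases $(x_i)$ and
$(x'_i)$ identify the quadratic module
\[ \Lambda\otimes W^r\ \oplus\ \Lambda'\otimes(W^r)^* \]
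with $U^{2m}$. Let $G=\Spin(U)\times\Spin(U)$, where the first factor acts on the
first $m$ copies of $U$ and the second factor on the others. The Clifford
module is
\[ E={\textstyle\bigwedge}(\Lambda\otimes W^r)=S^{\otimes m}\otimes S^{\otimes m}, \]
and $E_k$ has a good filtration.

Let $L\subset\Spin(U_k)$ be the preimage of $\GL_r$. Let $\calU^+$ and $\calU^-$ be
the unipotent subgroups consisting of the maps $1+\beta$, where $\beta$ is an
alternating map $k^r\to(k^r)^*$, respectively $(k^r)^*\to k^r$. Put
\[ H=\{(lu^+,lu^-)\mid l\in L,\ u^\pm\in\calU^\pm\}\subset G_k . \]
In characteristic $p$, the elements $(1+\beta,1)$ and $(1,1+\beta)$ of $H$ act on
$U^{2m}$ as $1+\Pi\otimes\beta$. So for $\calF\in\bfM(R)$, where $R$ is a
$k$-algebra, the group $H_R$ stabilizes the Lagrangian
$\calF\otimes W^r\oplus\calF^\perp\otimes(W^r)^*$. It therefore stabilizes the
spinor line, which is $\det(\calF\otimes W^r)=\calL^{-r}$.

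The diagonal copy of $L$ acts on $E$ by the natural action of $\GL_r$ twisted by
$\det^{-m}$, so it acts trivially on this line. So does $\calU^+\times\calU^-$,
which lies in $[H,H]$. As before, we obtain \eqref{eq:inv}.

Choose opposite Borel subgroups $\calB^\pm\subset L\calU^\pm$, and put
$\calB=\calB^-\times\calB^+$. Then $H\cap\calB$ is the diagonal copy of the
maximal torus $\calB^+\cap\calB^-$. As
$\dim H-r=\dim\Spin(U_k)-r=\dim G_k/\calB$, the set $H\calB$ is dense. The
irreducible representations of $G_\Omega$ counted in Lemma~\ref{lem:spherical}
are those of the form $V\boxtimes V^*$. Their number in $E_\Omega$ is the
dimension of the invariants under the diagonal copy of $\Spin(U)$. Since
$S\otimes S\simeq\bigwedge U$, formula \eqref{eq:howe} gives
\[
\dim E_k^H\le
\dim\Big(\big({\textstyle\bigwedge}U_\Omega\big)^{\otimes m}\Big)^{\SO_{2r}}=h(2r).
\]
This proves \eqref{eq:hilbert}, and completes the proof of
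Theorem~\ref{thm:sep}.\qed

\begin{remark}\label{rem:embedded}
In case (II), $\bfM$ has the chart $\{Y\in\Mat_m\mid Y^tY=YY^t=p\}$. For $m=2$ and
in hyperbolic coordinates, its coordinate ring is
\[ W[x,y,z,w]/(xy,\,xz,\,wy,\,wz,\,xw+yz-p). \]
This is free over $W$, with a basis consisting of $1$, $xw$ and the positive
powers of the four variables. Modulo $p$, the element $xw$ is non-zero and is
killed by all four variables. So the special fiber has an embedded point, and
$\bfM$ is not Cohen-Macaulay.
\end{remark}

\begin{question}\label{q}
Two problems remain open.

(1) Is $\calMpK$ flat for all $m$ and all $e_v$? When $B_v$ is the matrix algebra,
the proof of \eqref{eq:inv} works for any $e=e_v$. It would therefore suffice to
show, for large $r$, that the invariants of $\SO_r(k[\pi]/(\pi^e))$ in the
exterior algebra over $k$ of $m$ copies of its standard module have dimension at
most $h(r)^e$. This is an exterior analogue of the invariant theory of jet
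schemes in \cite{lss}. For $e\ge3$ the subgroup is not spherical, and
Lemma~\ref{lem:spherical} does not apply.

(2) Is $\dim\calM_{K,k}=\sum_v\delta_v$ also when $\tau>0$ and $m>1$?
\end{question}

\end{document}
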